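# Derived complete complexes by a geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli proved that, at a weakly proregular ideal, the derived complete complexes are those isomorphic in the derived category to complexes of complete modules. He also proved that their category is equivalent to the homotopy category of adically semi-free complexes. We prove this, for unbounded complexes, directly from the definitions. The proof consists of a geometric series and one finite induction along the Koszul complex. The same lemma gives short proofs of three further theorems of his, including that completion preserves weak proregularity.

## 1. The theorem

Let $A$ be a commutative ring and $\mathfrak a=(a_1,\dots,a_n)$ an ideal, with $n\ge1$. Put $I_j=(a_1^j,\dots,a_n^j)$, so that $\mathfrak a^{nj}\subseteq I_j\subseteq\mathfrak a^j$. Tensor products and Hom complexes are taken over $A$, and complexes may be unbounded.

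A *tower* is an inverse system $X_1\leftarrow X_2\leftarrow\cdots$. It is *pro-zero* if for each $j$ some map $X_k\to X_j$ with $k\ge j$ is zero.

Let $K(j)$ be the Koszul complex on $a_1^j,\dots,a_n^j$. Its term $K_p(j)$ in homological degree $p$ is free on symbols $e_S$, where $S\subseteq\{1,\dots,n\}$ and $|S|=p$. These complexes form a tower under the maps
$$K(j+1)\to K(j),\qquad e_S\mapsto a_Se_S,\qquad a_S=\prod_{i\in S}a_i .$$
**We assume throughout that $\mathfrak a$ is weakly proregular.** This means that the generators can be, and are, chosen so that the tower $(H_p(K(j)))_j$ is pro-zero for every $p\ge1$.

Write $\widehat M=\varprojlim M/\mathfrak a^kM$. A module $M$ is *complete* if the natural map $\tau\colon M\to\widehat M$ is bijective. Complexes are completed term by term, and a complex of complete modules is called *termwise complete*. We write $\sup M=\sup\{i: M^i\ne0\}$.

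Beyond basic homological algebra we use two textbook facts. Neither involves weak proregularity.

* **(F1)** Every complex $M$ has a semi-free resolution $F\to M$ with $\sup F=\sup H(M)$. A semi-free complex $F$ has free terms, and $\operatorname{Hom}(F,-)$ preserves acyclicity [Y1, §11.4].
* **(F2)** One has $\widehat M/\mathfrak a^k\widehat M=M/\mathfrak a^kM$ [SP, Tag 05GG]. Hence $\widehat M$ is complete, and $\tau^*\colon\operatorname{Hom}(\widehat M,N)\to\operatorname{Hom}(M,N)$ is bijective whenever $N$ is complete.

The derived completion of $M$ is $\mathrm L\Lambda(M)=\widehat F$, where $F\to M$ is any semi-free resolution. The following definitions are those of [Y].

* $M$ is *derived complete* if $M\to\mathrm L\Lambda(M)$ is an isomorphism in $\mathbf D(A)$, that is, if $\tau\colon F\to\widehat F$ is a quasi-isomorphism.
* A complex is *adically semi-free* if it is isomorphic to the completion of a semi-free complex.
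* A termwise complete complex $P$ is *adically K-projective* if $\operatorname{Hom}(P,N)$ is acyclic for every acyclic termwise complete $N$.

**Theorem 1** (Yekutieli [Y, Theorems 0.3, 0.4, 0.5]).

**(A)** *For $M\in\mathbf D(A)$ the following are equivalent.*

1. *$M$ is derived complete.*
2. *$M$ is isomorphic in $\mathbf D(A)$ to an adically semi-free complex $P$.*
3. *$M$ is isomorphic in $\mathbf D(A)$ to a termwise complete complex.*

*In (2) one can arrange that $\sup P=\sup H(M)$.*

**(B)** *For a termwise complete complex $P$ the following are equivalent.*

1. *$P$ is adically K-projective.*
2. *There is a homotopy equivalence $Q\to P$ with $Q$ adically semi-free.*
3. *For every termwise complete $N$, the morphism $\operatorname{Hom}(P,N)\to\operatorname{RHom}(P,N)$ is an isomorphism in $\mathbf D(A)$.*

*In (2) one can arrange that $\sup Q=\sup H(P)$.*

**(C)** *The adically semi-free complexes form a full triangulated subcategory of the homotopy category $\mathbf K(A)$. The localization functor restricts to a triangulated equivalence from it to the full subcategory of derived complete complexes in $\mathbf D(A)$.*

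### Earlier proofs

Porta, Shaul and Yekutieli [PSY2] obtained the description by complexes of adically free modules for noetherian $A$ and bounded above cohomology.

The proof of Theorem 1 in [Y] uses three results of [PSY1]: the MGM equivalence, Greenlees–May duality, and the finite cohomological dimension of $\mathrm L\Lambda$. It also uses the adic flatness of completed free modules [Y2]. For (A) it resolves a complete module by completed free modules. It then passes from modules to bounded complexes, and from these to unbounded ones.

Two closely related theorems came before [Y]. Positselski [P] identified the category of derived complete complexes with the derived category of contramodules. Pol and Williamson [PW] proved a Quillen equivalence between termwise complete and derived complete complexes. They obtain (A)(3)⇒(1) from the abelian category of $L_0$-complete modules, a spectral sequence, and the telescope comparison theorem
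$$\mathrm L\Lambda\cong\operatorname{Hom}(\operatorname{Tel}(A;a_1,\dots,a_n),-)\qquad\text{[PSY1, Corollary 5.25]}.$$

The shortest earlier route I know combines this comparison theorem with the theory of sequential derived completion in [BS, §3.4] and [SP, Tag 091N]. On that route one constructs a second completion functor and determines which complexes it fixes. One then compares it with $\mathrm L\Lambda$, first on flat modules and then on complexes, compatibly with the maps from the identity functor.

### What is new

The proof is new; the statements are not. It uses none of the results just listed, and it makes two simplifications.

1. We show directly that the tower $(I_jF)_j$ has acyclic homotopy limit, by induction over the cycles and boundaries of the Koszul tower. The complex $F$ stays fixed throughout. So there is no second completion functor, no comparison theorem, and no passage from modules to complexes.
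2. We prove (B) by resolving $P$ itself, even when $P$ is already given as the completion of a semi-free complex. This removes the need for duality.

The tools are classical. The complex $T$ below is the usual homotopy limit, used in this subject since Greenlees and May [GM]. The towers $(N,b)$ come from the sequential theory [BS, SP], and the splitting of the Koszul terms into such towers also appears in the proof of [SP, Tag 091Z].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 gives further applications.

## 2. The key lemma

Let $X$ be a tower of complexes with transition maps $t$. Define the shift $s$ on $\prod_jX_j$ by $(sx)_j=t(x_{j+1})$, and put
$$T(X)=\operatorname{Cone}\Big(1-s\colon\prod_jX_j\to\prod_jX_j\Big)[-1].$$
Call $X$ *null* if $T(X)$ is acyclic. Products of modules are exact, so this says that $1-s$ is bijective on $\prod_jH^i(X_j)$ for every $i$. In particular, being null depends only on the cohomology towers.

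For a complex $N$ and $b\in A$, let $(N,b)$ denote the tower $N\xleftarrow{\,b\,}N\xleftarrow{\,b\,}\cdots$. We make three observations.

* **(T1)** The functor $T$ is exact. So if two towers in a short exact sequence are null, then so is the third.
* **(T2)** If the transition maps of $X$ are surjective, then $1-s$ is surjective, by solving $x_j-t(x_{j+1})=y_j$ recursively. Its kernel is $\varprojlim X$. So the natural map $\varprojlim X\to T(X)$ is a quasi-isomorphism.
* **(T3)** A pro-zero tower is null, and so is $(N,b)$ when $N$ is termwise complete and $b\in\mathfrak a$. In both cases $1-s$ has inverse $1+s+s^2+\cdots$. In the first case this sum is finite in each coordinate. In the second, its value on $x$ has $j$-th coordinate $\sum_{k\ge0}b^kx_{j+k}$, which converges.

**Lemma 2.** *Let $F$ be a complex of flat modules. Suppose that $H(F)\cong H(N)$ as graded $A$-modules, for some termwise complete complex $N$. Then $\tau\colon F\to\widehat F$ is a quasi-isomorphism.*

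*Proof.* Call a tower of modules $X$ *negligible* if $X\otimes F$ is null. The terms of $F$ are flat, so by (T1) negligible towers have the two-out-of-three property in short exact sequences. By (T3), pro-zero towers are negligible. So is $(A,b)$ for $b\in\mathfrak a$, because $(F,b)$ and $(N,b)$ have isomorphic cohomology towers.

Let $K_p,Z_p,B_p,H_p$ be the towers of chains, cycles, boundaries and homology of the complexes $K(j)$ in degree $p$. They fit into exact sequences
$$0\to B_p\to Z_p\to H_p\to0,\qquad 0\to Z_p\to K_p\to B_{p-1}\to0. \tag{$*$}$$

Let $p\ge1$. The tower $H_p$ is negligible because it is pro-zero. The tower $K_p=\bigoplus_{|S|=p}(A,a_S)$ is negligible because the sum is finite and each $a_S$ lies in $\mathfrak a$. Hence, if $B_p$ is negligible, then so is $Z_p$, and then so is $B_{p-1}$. Since $B_n=0$, it follows that $B_0$ is negligible.

For $p=0$, the first sequence in $(*)$ is $0\to I_j\to A\to A/I_j\to0$. Tensor it with $F$ and apply $T$. Since $B_0$ is negligible, the map
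$$T(F,1)\to T\big((F/I_jF)_j\big)$$
is a quasi-isomorphism. Both towers have surjective transition maps. By (T2), the map of their limits, $F\to\varprojlim F/I_jF=\widehat F$, is a quasi-isomorphism. ∎

## 3. Proof of Theorem 1

**(A)** Choose $F\to M$ as in (F1). If (1) holds, then $M\cong\widehat F$ in $\mathbf D(A)$, and
$$\sup H(M)\le\sup\widehat F\le\sup F=\sup H(M).$$
This gives (2), with the stated supremum. The implication (2)⇒(3) follows from (F2), and (3)⇒(1) is Lemma 2.

**(B)** By (F1) and (F2), adically semi-free complexes are adically K-projective. This gives (2)⇒(1). Also (3)⇒(1), since $\operatorname{RHom}(P,N)=0$ for acyclic $N$.

Assume (1). Choose $\rho\colon F\to P$ as in (F1), and use (F2) to factor it as
$$F\xrightarrow{\ \tau\ }\widehat F\xrightarrow{\ \widehat\rho\ }P.$$
By Lemma 2, $\tau$ is a quasi-isomorphism, and hence so is $\widehat\rho$. Thus $C=\operatorname{Cone}(\widehat\rho)$ is acyclic and termwise complete.

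Adically K-projective complexes are closed under shifts and cones, because $\operatorname{Hom}(-,N)$ takes cones to shifted cones. So $C$ is adically K-projective, and therefore $\operatorname{Hom}(C,C)$ is acyclic. The identity of $C$ is then null-homotopic, so $\widehat\rho$ is a homotopy equivalence. This proves (2) with $Q=\widehat F$, and $\sup Q=\sup H(P)$ as in (A).

The morphism in (3) is the composite
$$\operatorname{Hom}(P,N)\xrightarrow{\ \widehat\rho^{\,*}\ }\operatorname{Hom}(\widehat F,N)\xrightarrow{\ \tau^*\ }\operatorname{Hom}(F,N)=\operatorname{RHom}(P,N).$$
The first map is a homotopy equivalence, and the second is an isomorphism by (F2). This proves (3).

**(C)** The adically K-projective complexes are closed under shifts and cones, so they form a triangulated subcategory of $\mathbf K(A)$. The adically semi-free complexes are closed under shifts, and by (B) their inclusion into this subcategory is an equivalence. So they too form a triangulated subcategory.

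On that subcategory the localization functor is fully faithful, by taking $H^0$ in (B)(3). By (A), its essential image consists of the derived complete complexes. ∎

## 4. Three more theorems from the same lemma

The first result was also known to Positselski, as recorded in [Y].

**Corollary 3** ([Y, Theorem 0.8]). *The ideal $\mathfrak a\widehat A$ of $\widehat A$ is weakly proregular.*

*Proof.* The homology modules of $K(j)$ are killed by $I_j\supseteq\mathfrak a^{nj}$, so they are complete. Apply Lemma 2 with $F=K(j)$ and with $N=H(F)$, given the zero differential. We obtain quasi-isomorphisms $K(j)\to\widehat{K(j)}$, compatible with the transition maps. But $\widehat{K(j)}$ is the Koszul complex of $a_1^j,\dots,a_n^j$ over $\widehat A$. So the Koszul homology towers over $A$ and over $\widehat A$ are isomorphic. ∎

A module is *torsion* if each of its elements is killed by a power of $\mathfrak a$. A module $E$ is *adically flat* if $\operatorname{Tor}_i^A(E,Y)=0$ for all $i>0$ and all torsion modules $Y$.

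**Corollary 4** ([Y, Theorem 0.2]). *If $P$ is a complex of adically flat modules, then $\mathrm L\Lambda(P)\to\widehat P$ is an isomorphism in $\mathbf D(A)$. If $P$ is bounded above, this holds for every finitely generated ideal $\mathfrak a$.*

*Proof.* We first check that Lemma 2 holds for complexes of adically flat modules. Flatness was used only to keep the sequences $(*)$ exact after tensoring.

Fix an adically flat module $E$, and consider the class of modules $Y$ with $\operatorname{Tor}_i^A(E,Y)=0$ for all $i>0$. This class is closed under kernels of surjections. It contains the free modules $K_p(j)$ and the torsion modules $H_p(K(j))$. By $(*)$ it therefore contains, in turn, the terms of $Z_0=K_0,\ B_0,\ Z_1,\ B_1,\dots$. So the sequences $(*)$ stay exact after tensoring with $E$.

Now let $C$ be the cone of a semi-free resolution $F\to P$ as in (F1). It is an acyclic complex of adically flat modules. Lemma 2 with $N=0$ shows that $\widehat C=\operatorname{Cone}(\widehat F\to\widehat P)$ is acyclic, as required.

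For the last assertion we argue as in [Y]. If $P$ is bounded above, so is $C$, and by descending induction its cycle modules are adically flat. So each $C/\mathfrak a^kC$ is acyclic, and $\widehat C$ is acyclic by (T2). ∎

The last result is deduced in [Y] from a theorem of [Y2], which we do not need.

**Corollary 5** ([Y, Theorem 0.1]). *For a complete module $P$ the following are equivalent.*

1. *$P$ is adically flat.*
2. *$P\otimes-$ is exact on torsion modules.*
3. *$P/\mathfrak a^kP$ is flat over $A/\mathfrak a^k$ for every $k\ge1$.*

*Proof.* The implications (1)⇒(2)⇒(3) are immediate. For (3)⇒(2), note that an injection of torsion modules is the increasing union of the injections between their submodules killed by $\mathfrak a^k$.

Assume (2), and let $F\to P$ be a free resolution. We show by induction on $m\ge1$ that $\operatorname{Tor}^A_m(P,-)$ vanishes on torsion modules.

This functor preserves surjections of torsion modules. That follows from the long exact sequence, using (2) if $m=1$ and the induction hypothesis if $m>1$. So the tower
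$$V_k=\operatorname{Tor}^A_m(P,A/\mathfrak a^k)=H^{-m}(F/\mathfrak a^kF)$$
has surjective transition maps.

By (T2) and the long exact sequence of the cone defining $T$, the module $H^{-m}(\widehat F)$ maps onto $\varprojlim V_k$, and hence onto each $V_k$. By Lemma 2, $H^{-m}(\widehat F)=H^{-m}(F)=0$. Thus every $V_k$ is zero. Every torsion module is a quotient of a direct sum of modules $A/\mathfrak a^k$, so $\operatorname{Tor}^A_m(P,-)$ vanishes on it. ∎
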